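\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathcal{R}}

\title{Pigeonhole Pyrotechnics:\\ A Short Proof of the $\sqrt{4n/3}$ Burning Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Burning Number Conjecture, a connected graph $G$ on $n$ vertices has burning number $b(G)\le\lceil\sqrt n\,\rceil$. Bastide, Bonamy, Bonato, Charbit, Kamali, Pierron and Rabie showed that $b(G)\le\lceil\sqrt{4n/3}\,\rceil+1$. We prove $b(G)\le\lceil\sqrt{4n/3}\,\rceil$ in two short paragraphs, by applying the pigeonhole principle to the orders of nested subtrees. The same idea shortens and strengthens their results on graphs in which every vertex is within distance $k$ of one path. Such graphs satisfy $b(G)\le\big\lceil\sqrt{n+k(k-1)/2}\,\big\rceil$, and they satisfy the conjecture when $n\ge(k^2+3k)^2$.
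\end{abstract}

\section{Introduction}

Graph burning models how quickly something contagious can be made to reach a whole network~\cite{BJR}. Initially no vertex of the graph $G$ is on fire. In every round the fire spreads to the neighbours of the burning vertices, and then we ignite one further vertex, if any is left. The \emph{burning number} $b(G)$ is the least number of rounds in which all of $G$ can be set on fire. Bonato, Janssen and Roshanbin~\cite{BJR} showed that a path on $n$ vertices needs exactly $\lceil\sqrt n\,\rceil$ rounds, and proposed that no connected graph needs more.

\medskip
\noindent\textbf{Burning Number Conjecture (BNC).} Every connected graph $G$ on $n$ vertices satisfies
\[ b(G)\le\lceil\sqrt n\,\rceil. \]

Bessy et al.~\cite{Bessy} obtained the upper bound $\sqrt{12n/7}+3$, which Land and Lu~\cite{LL} lowered to $\sqrt{3n/2}+O(1)$. Bonato and Kamali~\cite{BK} reached $\sqrt{4n/3}+O(1)$, and the main theorem of Bastide et al.~\cite{Pyro} is the bound $\lceil\sqrt{4n/3}\,\rceil+1$. By a much longer probabilistic argument, Norin and Turcotte~\cite{NT} later proved the asymptotic bound $(1+o(1))\sqrt n$.

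Our purpose is to give a simpler proof of the theorem of Bastide et al., in the following slightly sharper form.

\begin{theorem}\label{th:main}
Every connected graph $G$ on $n$ vertices satisfies
\[ b(G)\le\left\lceil\sqrt{\frac{4n}{3}}\,\right\rceil. \]
\end{theorem}

The outer induction is not new. Removing one branch of a spanning tree per ball goes back to~\cite{Bessy}, and letting the size of the branch depend on the number of unused radii goes back to~\cite{LL}. The difficulty lies in finding a large enough branch. Bonato and Kamali first try the largest radius, as we do. When that fails, they use an auxiliary lemma to select another radius, and estimate diameters in two subcases. Bastide et al.\ track how far each ball reaches along a longest path. To each radius in the upper half they attach a vertex off the path that its ball misses, and they then locate and count these vertices.

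Our contribution is to replace this geometry by a count. A tree with at most $2r+1$ vertices has radius at most $r$ whatever its shape, and the pigeonhole principle supplies a branch with \emph{exactly} the desired number of vertices. The additive $1$ disappears simply because we keep track of rounding.

As in~\cite{Pyro}, the bound has consequences for graphs of small minimum degree.

\begin{corollary}\label{cor:degree}
Let $G$ be a connected graph on $n$ vertices with minimum degree $\delta$. If $\delta\ge3$, then $b(G)\le\lceil\sqrt n\,\rceil+1$. If $\delta\ge4$ and $n\ge65$, then $b(G)\le\lceil\sqrt n\,\rceil$.
\end{corollary}

The method also applies to the second topic of~\cite{Pyro}. A connected graph has \emph{growth} at most $k$ if it contains a path within distance $k$ of every vertex. Trees with this property are called \emph{$k$-caterpillars}. The BNC is known for $1$-caterpillars~\cite{HTK,LHH} and $2$-caterpillars~\cite{HTK}. Put $f(k)=4k^2+5k-2$. Bastide et al.\ proved that the bound $\lceil\sqrt{n+c}\,\rceil$ holds for all $k$-caterpillars provided that it holds for those with $n+c\le f(k)^2$, and deduced that it holds with $c=f(k)^2$. (We round the square roots up, as their proof does.) Cox, Messinger and Ojakian~\cite{CMO} subsequently proved the BNC for all sufficiently large $k$-caterpillars. We give short proofs of the following explicit statements.

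\begin{theorem}\label{th:approxcat}
Every connected graph $G$ on $n$ vertices with growth at most $k$ satisfies
\[ b(G)\le\left\lceil\sqrt{n+\tbinom k2}\,\right\rceil. \]
\end{theorem}

\begin{theorem}\label{th:largecat}
Let $G$ be a connected graph on $n$ vertices with growth at most $k$. If $p\ge k^2+3k$ is an integer and $n\le p^2$, then $b(G)\le p$.
\end{theorem}

Theorem~\ref{th:approxcat} lowers the error term from $f(k)^2$ to $\binom k2$. Since $f(k)\ge k^2+3k$ for $k\ge1$, Theorem~\ref{th:largecat} with $p=\lceil\sqrt{n+c}\,\rceil$ gives the reduction above for every $c\ge0$, without using the hypothesis on small trees. (For $c<0$ that hypothesis fails on a single vertex.)

We work with the usual covering form of the problem. A \emph{set of radii} is a finite set $\R$ of nonnegative integers. A graph is \emph{$\R$-burnable} if its vertices can be covered by balls, one of radius $r$ for each $r\in\R$. If $G$ is $\{0,\dots,p-1\}$-burnable, then $b(G)\le p$: in round $i$, ignite the centre of the ball of radius $p-i$, or any available vertex if that centre is already burning. A cover of a spanning tree of $G$ is also a cover of $G$.

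Section~\ref{sec:gen} proves Theorem~\ref{th:main} and Corollary~\ref{cor:degree}. Section~\ref{sec:cat}, which is independent of it, proves Theorems~\ref{th:approxcat} and~\ref{th:largecat}. We end with some remarks.

Graphs are finite, simple and nonempty, and $|T|$ is the number of vertices of $T$. A \emph{branch} of a rooted tree is the subtree formed by a vertex and all its descendants. Deleting a branch other than the whole tree leaves a tree with the same root. A middle vertex of a longest path of a tree is a centre of the tree. Hence a tree of diameter at most $2r$, and in particular a tree with at most $2r+1$ vertices, has radius at most $r$.

\section{General bounds}\label{sec:gen}

\subsection{The upper bound by pigeonhole}

The inductive step is the following lemma. Its statement is essentially that of the key lemma of~\cite{Pyro}, and the new part is its proof.

\begin{lemma}\label{lem:main}
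Let $T$ be a rooted tree and let $\R$ be a set of $m\ge1$ radii. For some $r\in\R$, there is a branch of radius at most $r$ that either is all of $T$ or has at least $r+\lceil m/2\rceil$ vertices.
\end{lemma}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $p=\lceil\sqrt{4n/3}\,\rceil$, let $\R=\{0,\dots,p-1\}$, and let $T$ be a rooted spanning tree of $G$. Cover the branch given by Lemma~\ref{lem:main} with a ball of radius $r$, delete the branch from $T$ and $r$ from $\R$, and repeat. If the root survived all $p$ steps, we would have deleted at least
\[
\sum_{r=0}^{p-1}r+\sum_{m=1}^{p}\left\lceil\frac m2\right\rceil
\ \ge\ \frac{p(p-1)}2+\frac{p(p+1)}4+\frac p4
\ =\ \frac{3p^2}4\ \ge\ n
\]
other vertices, which is absurd. So at some step the branch is the whole remaining tree, and $G$ is covered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
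Put $R=\max\R$ and $h=\lceil m/2\rceil$. If $T$ has height at most $R$, take $T$ itself and $r=R$. Otherwise, let $T_0\subsetneq T_1\subsetneq\dots\subsetneq T_R$ be the branches at a deepest vertex and at its $R$ nearest ancestors. The branch $T_R$ has height $R$, so we may take it with $r=R$ if $|T_R|\ge R+h$. If not, the set $\{1,\dots,R+h\}$ contains
\begin{itemize}
\item the $R+1$ distinct numbers $|T_0|,\dots,|T_R|$, and
\item the numbers $r+h$ with $r\in\R$ and $r\ge h-1$, of which there are at least $m-(h-1)\ge h$.
\end{itemize}
The two lists must overlap, so $|T_i|=r+h\le 2r+1$ for some $i$ and some $r\in\R$. This branch $T_i$ has radius at most $r$, as required.
\end{proof}

This completes the proof of the main theorem.

\subsection{Minimum degree three and four}

We repeat the deduction of~\cite{Pyro}, which rests on the following result.

\begin{theorem}[\cite{KW,GW}]\label{th:leaves}
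A connected graph on $n$ vertices has a spanning tree with at least $n/4$ leaves if its minimum degree is at least $3$, and one with at least $(2n+8)/5$ leaves if its minimum degree is at least $4$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $p=\lceil\sqrt n\,\rceil$, and let $T'$ be the spanning tree of Theorem~\ref{th:leaves} with its leaves removed. Enlarging by one every ball in a cover of $T'$ gives a cover of $G$, so $b(G)\le b(T')+1$. If $\delta\ge3$, then $|T'|\le3p^2/4$, and Theorem~\ref{th:main} gives $b(T')\le p$. If $\delta\ge4$ and $n\ge65$, then $p\ge9$. Hence $|T'|\le(3p^2-8)/5\le3(p-1)^2/4$, and Theorem~\ref{th:main} gives $b(T')\le p-1$.
\end{proof}

\section{Caterpillars}\label{sec:cat}

A graph of growth at most $k$ has a spanning $k$-caterpillar, obtained by breadth-first search from the path. We may therefore consider only trees.

In a $k$-caterpillar $T$, no vertex $v$ is the start of three otherwise disjoint paths of length $k+1$, because a path meets at most two components of $T-v$. Let $t_1\dots t_\ell$ be a longest path of $T$. Let $S_i$ be the component containing $t_i$ once the edges of this path are deleted, and let $h_i$ be the height of $S_i$ rooted at $t_i$. Then
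\begin{equation}\label{eq:height}
h_i\le\min\{i-1,\ \ell-i,\ k\}.
\end{equation}
The first two bounds hold because the path is longest, and the third then follows from the remark just made. The same reasoning applies within any subtree of $T$, so subtrees of $k$-caterpillars are $k$-caterpillars.

\subsection{Two inductive lemmas}

The first lemma uses the pigeonhole argument of Lemma~\ref{lem:main} with different target orders.

\begin{lemma}\label{lem:cat}
Let $T$ be a $k$-caterpillar, let $\R$ be a set of $m\ge1$ radii, and put $\lambda=\max\{0,k+1-m\}$. For some $r\in\R$, either $T$ has radius at most $r$, or a ball of radius $r$ contains a set $X$ of at least $2r+1-\lambda$ vertices such that $T-X$ is a tree.
\end{lemma}

\begin{proof}
Put $R=\max\R$. We may assume that $T$ has radius more than $R$, so that $\ell>2R+1$. We may also assume that the $m$ numbers $2r+1-\lambda$ with $r\in\R$ are positive, since otherwise $X=\varnothing$ works. Let $N=2R+1-\lambda$ be the largest of them and put $j=N-m+1$, so that $1\le j<\ell$. For $i\le j$, let $T_i$ be the subtree induced by $S_1\cup\dots\cup S_i$. Removing $T_i$ from $T$ leaves a tree.

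If $|T_j|\le N$, then $\{1,\dots,N\}$ contains both the $j$ distinct numbers $|T_1|,\dots,|T_j|$ and the $m$ numbers $2r+1-\lambda$. As $j+m>N$, some $T_i$ has exactly $2r+1-\lambda$ vertices with $r\in\R$. It has radius at most $r$, and we take $X=V(T_i)$.

If $|T_j|>N$, take $X=V(T_j)$ and $r=R$. Indeed, for $a\le b\le j$, it follows from~\eqref{eq:height} that a vertex of $S_a$ and a vertex of $S_b$ are at distance at most
\[ h_a+(b-a)+h_b\le j-1+k=2R+(k+1-m-\lambda)\le 2R.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:cat}
A $k$-caterpillar $T$ is $\R$-burnable whenever $\sum_{r\in\R}(2r+1)\ge|T|+\binom k2$.
\end{corollary}

\begin{proof}
As long as at least two radii remain, apply Lemma~\ref{lem:cat} and delete $X$ and $r$. The values of $\lambda$ add up to at most $(k-1)+\dots+1=\binom k2$. So if the tree is not yet covered when a single radius $r$ remains, what is left of it has at most $2r+1$ vertices, and the last ball covers it.
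\end{proof}

Taking $\R=\{0,\dots,p-1\}$, for which $\sum_{r\in\R}(2r+1)=p^2$, proves Theorem~\ref{th:approxcat}.

The second lemma is the grasshopper problem, Problem~6 of the 2009 International Mathematical Olympiad (see~\cite{Kos}). For completeness we reproduce a known solution.

\begin{lemma}\label{lem:grass}
Let $A$ be a set of $p\ge1$ positive integers, and let $M$ be a set of at most $p-1$ positive integers that does not contain the sum of $A$. Then $A$ can be ordered so that no partial sum lies in $M$.
\end{lemma}

\begin{proof}
We use induction on $p$, and may assume that $M\neq\varnothing$. Put $a=\max A$ and $d=\min M$.

If $d<a$ and $a\notin M$, start with $a$. At most $p-2$ elements of $M$ lie ahead, so induction applies.

If $d<a$ and $a\in M$, consider the $p-1$ pairs $\{a',a'+a\}$ with $a'\in A\setminus\{a\}$. They are disjoint and do not contain $a$, so one of them misses $M$. Start with $a',a$. At most $p-3$ elements of $M$ lie ahead, so induction applies.

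If $d\ge a$, start with $a$ and use induction to order the other terms so as to avoid $M\setminus\{d\}$. If the $j$th partial sum equals $d$, then $j<p$, and we exchange the terms in positions $1$ and $j+1$. The first $j$ partial sums are now below $d$, and the later ones are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{th:largecat}}

Let $T$ be a $k$-caterpillar with $n\le p^2$ vertices, where $p\ge k^2+3k$. We place balls side by side along the longest path, as in~\cite{Pyro}, and let Lemma~\ref{lem:grass} choose their order.

Associate with $S_i$ the interval of integers $I_i=[i-h_i,i+h_i]$, which lies in $[1,\ell]$ by~\eqref{eq:height}. If $I_i\subseteq[c-r,c+r]$ for an integer $c$, then $|i-c|+h_i\le r$, so the ball of radius $r$ centred at $t_{\min\{c,\ell\}}$ contains $S_i$. Call an integer $x$ \emph{bad} if some $I_i$ contains both $x$ and $x+1$. Bad integers lie in $[1,\ell-1]$, and $I_i$ accounts for $2h_i$ of them.

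Let $M$ consist of the $p-1$ smallest bad integers, or of all of them if there are fewer. By Lemma~\ref{lem:grass}, we can order $1,3,\dots,2p-1$ so that the partial sums $0=x_0<x_1<\dots<x_p=p^2$ avoid $M$. The windows $[x_{j-1}+1,x_j]$ correspond to balls of radii $0,\dots,p-1$ in some order. If no $x_j$ is bad, then each $I_i$ lies in a window, and these balls cover $T$.

Otherwise, let $x=x_q$ be the first bad partial sum. Since $x\notin M$, the interval $[1,x]$ contains at least $p$ bad integers. In particular $k<p\le x<\ell$. For $i\le x-k$, the interval $I_i$ is contained in $[1,x]$, and hence in one of the first $q$ windows. The first $q$ balls therefore cover $S_1,\dots,S_{x-k}$. Let $T'$ be the tree left after deleting these.

At least $p-2k$ bad integers are at most $x-2k$, and each of them comes from an interval $I_i$ with $i\le x-k$. Thus $\sum_{i\le x-k}2h_i\ge p-2k$, and
\[
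n-|T'|\ \ge\ \sum_{i\le x-k}(1+h_i)\ \ge\ x+\frac p2-2k\ \ge\ x+\binom k2 .
\]
So $|T'|+\binom k2\le p^2-x$, and $p^2-x$ is the sum of $2r+1$ over the unused radii. By Corollary~\ref{cor:cat}, those radii suffice to cover $T'$. \qed

\section{Concluding remarks and further directions}

The term $\lceil m/2\rceil$ in Lemma~\ref{lem:main} is best possible. Take $\R=\{0,\dots,m-1\}$ and a spider with three legs of length $m$, rooted anywhere. A branch of radius at most $r\in\R$ lies within one leg. It therefore has at most $\min\{m,2r+1\}\le r+\lceil m/2\rceil$ vertices. It would be interesting to know whether a similar count, removing several branches at a time, lowers the constant $4/3$.

Bastide et al.\ conjectured that a $k$-caterpillar $T$ is $\R$-burnable whenever $\{0,\dots,k\}\subseteq\R$ and $\sum_{r\in\R}(2r+1)\ge|T|$. Corollary~\ref{cor:cat} proves this up to an additive $\binom k2$. The proof of Theorem~\ref{th:largecat} works for any $p$ distinct radii once $p^2$ is replaced by $\sum_{r\in\R}(2r+1)$. It therefore settles their conjecture when $|\R|\ge k^2+3k$, and the remaining question concerns smaller sets of radii.

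\end{document}
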